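\documentclass[reqno]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Shape and generation of unrestricted lambda-terms]{Unary profile, scaling limits and linear-time generation of unrestricted lambda-terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of a uniformly random closed lambda-term with $n$ nodes, without any restriction on its De Bruijn indices or De Bruijn levels. The generating function of these terms diverges. Nevertheless, we show that the random term is exactly the outcome of an experiment with independent parts, conditioned on an event whose probability has a positive limit. This gives an exact uniform sampler that needs $O(n)$ arithmetic operations on average.

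It also gives the unary profile. There are about $M\sim n/\log n$ levels. The lower levels hold asymptotically independent negative binomial numbers of variables. A typical variable lies $n^{U+o(1)}$ levels before the last binding level, where $U$ is uniform on $[0,1]$. The widest levels hold of order $M$ variables each and have a joint limit law. On the scale $M$ the term looks like a segment. On the scale $\sqrt M$ its far end converges to a continuum random tree in which the ball of large radius $r$ has mass $\log r+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Lambda-terms are at once programs and proofs, and random lambda-terms serve as test inputs for compilers \cite{Pa11}. Two basic questions about them are what a large random closed term looks like and how to produce one efficiently. If every node has size one, the number of closed terms grows superexponentially \cite{BGGJ13}. The generating function then has radius of convergence zero, so that neither singularity analysis nor Boltzmann sampling \cite{DFLS04} applies directly.

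Most work therefore concerns modified models. One may charge each variable by its De Bruijn index, which restores exponential growth and allows a detailed statistical analysis \cite{BGG18,BBD19}. One may limit the number of variables bound by each abstraction; see \cite{BGGJ13} and the recent papers \cite{Bo26a,Bo26b}. Or one may bound the De Bruijn indices or the number of De Bruijn levels, as Bodini, Gardy, Gittenberger and Go{\l}\k{e}biewski did in \cite{BGGG18}.

The work closest to ours is that of Gittenberger and Larcher \cite{GL19}, who studied the \emph{unary profile}, that is, the distribution of the nodes over the De Bruijn levels. If only $k$ levels are allowed, then about $\log\log k$ of them contain almost all variables, and a sharp boundary separates these from the nearly empty lower levels. The expected profile under a bound on the indices was computed by Grygiel and Larcher \cite{GrLa21}. For unrestricted terms much less has been published. David \emph{et al.} \cite{Da13} obtained bounds on several shape parameters when variables have size zero. Uniform generation has relied on recursive methods with tables of large integers \cite{GrLe13}, and the obstacles to Boltzmann sampling are discussed in \cite{BGGG18}.

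In this paper we answer both questions for unrestricted closed terms. The answers come from one exact representation of the uniform distribution. Several of its ingredients are known. The nested radicals are those of \cite{BGGG18,GL19}, and decomposing a tree along a distinguished branch is standard \cite{LPP95}. One component absorbs the missing size, as in the probabilistic divide-and-conquer method of Arratia and DeSalvo \cite{AD16}. A parameter is drawn at random first, as in Stam's algorithm for set partitions \cite{St83}. The new points are to cut the term at its last binding level, and to mark the absorbing component twice. The double marking makes its generating function rational and its normalised coefficients bounded.

\begin{df}[closed lambda-terms]
Up to renaming of variables, a closed lambda-term is a plane rooted tree with binary nodes (applications), unary nodes (abstractions) and leaves (variables), in which every leaf is bound by one of its unary ancestors. Its \emph{size} is its number of nodes. Distances are measured in this tree.
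\end{df}

\begin{df}[De Bruijn level, label]
The \emph{level} of a node is the number of its proper ancestors that are unary. Number the unary ancestors of a leaf $1,2,\dots$, starting at the root. The \emph{label} of the leaf is the number of its binder.
\end{df}

Thus a closed term is a unary-binary tree in which each leaf in level $i$ carries a label from $\{1,\dots,i\}$. As in \cite{GL19}, the lower levels are those near the root.

Section~\ref{sec:main} states the results. Section~\ref{sec:exact} gives the exact representation as a rejection procedure, and Section~\ref{sec:success} shows that it succeeds with probability bounded away from zero. The unary profile is derived in Section~\ref{sec:profile}, and the scaling limits in Section~\ref{sec:scaling}.

\section{Main results}\label{sec:main}

Let $T_n$ be uniformly distributed on the closed terms of size $n\ge2$, and define $M=M(n)$ by
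\[
M\log(4M)=n,\qquad\text{so that}\quad M\sim\frac n{\log n}.
\]
Let $K_n$ be the largest label in $T_n$, and let $\star$ be the leftmost variable with this label. The branch from the root to $\star$ is called the \emph{spine}. We write $V_i$ for the number of variables in level $i$, with $V_i=0$ for $i<0$.

\begin{theo}\label{th:gen}
There is an algorithm which, given $n\ge2$, returns an exactly uniform closed lambda-term of size $n$ and performs $O(n)$ operations on average.
\end{theo}

\begin{rem}
We use the real-arithmetic model customary for Boltzmann samplers. Arithmetic, comparisons, integer parts, square roots, $\exp$, $\log$ and drawing a uniform real have unit cost. All precomputation is included in the bound. We make no claim about bit complexity.
\end{rem}

Our second result describes the profile in every range of levels.

\begin{theo}\label{th:profile}
As $n\to\infty$, we have $K_n/M\to1$ in probability, and the following hold.
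\begin{enumerate}
\item[(i)] For every sequence $J_n\to\infty$,
\[
\max_{J_n\le j\le K_n}\Bigg|\frac1M\sum_{i\le K_n-j}V_i-\frac12\Big(\log\frac Mj-1+\frac jM\Big)\Bigg|\longrightarrow0\quad\text{in probability.}
\]
In particular, for $0<u<1$ the proportion of variables in the levels up to $K_n-n^u$ tends to $1-u$ in probability.
\item[(ii)] Let $i_1,\dots,i_r$ be distinct levels with $i_s/M\to t_s\in[0,1)$. Then $V_{i_1},\dots,V_{i_r}$ converge jointly to independent negative binomial variables with probability generating functions $\sqrt{(1-t_s)/(1-t_su)}$.
\item[(iii)] Let $j_1,\dots,j_r$ be distinct, with $j_s\to\infty$ and $j_s=o(M)$. Then the variables $j_sV_{K_n-j_s}/M$ converge jointly to independent Gamma variables with density $e^{-x}/\sqrt{\pi x}$.
\item[(iv)] The sequence $(V_{K_n+i}/M)_{i\in\mathbb Z}$ converges in distribution, for the norm $\sup_{i<0}|x_i|+\sum_{i\ge0}|x_i|$, to a random sequence $(Y_i)_{i\in\mathbb Z}$. It satisfies
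\[
\sum_{i\ge-J}Y_i-\frac12\log(4J)\longrightarrow0\quad\text{in probability, as }J\to\infty.
\]
In particular, $\max_iV_i/M$ converges in distribution to $\max_iY_i\in(0,\infty)$.
\end{enumerate}
\end{theo}

\begin{rem}
The separating level of \cite{GL19} disappears when the bound is removed. Even the widest level holds only a fraction of order $1/\log n$ of the variables, and all scales of distance from level $K_n$ contribute equally.
\end{rem}

To describe $(Y_i)$ and the limiting tree we need two definitions.

\begin{df}[auxiliary radicals]\label{df:w}
For $\xi\ge0$ and $j\ge1$ put
\[
w_0(\xi)=\tfrac12+\sqrt\xi,\qquad w_j(\xi)=\sqrt{\xi+j-\tfrac14+w_{j-1}(\xi)},
\]
and let $a_j=w_j(0)$ for $j\ge0$. For $J\ge1$, let $\eta_J$ be the finite measure on $\mathbb R$ with
\begin{equation}\label{eq:eta}
\int e^{\theta y}\,\eta_J(dy)=\lim_{L\to\infty}(4L)^{\theta/2}\prod_{j=J+1}^L\frac{2a_j}{w_j(\theta)+w_{j-1}(\theta+1)}\qquad(\theta\ge0).
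\end{equation}
\end{df}

\begin{df}[Brownian trees with levels]\label{df:Q}
Let $y>0$ and let $\mathbf e$ be a standard Brownian excursion. Consider the real tree coded by $h=2\sqrt{2y}\,\mathbf e$, with the left-to-right order inherited from $[0,1]$. Its mass measure $\mu$ is the image of $y$ times Lebesgue measure. Put Poisson marks on the tree at rate $1/2$ per unit length, as in \cite{AP98}, and let $\ell(v)$ be the number of marks between the root and $v$. Denote the resulting law by $\mathbf P_y$. For $J\ge1$ set
\[
\Gamma_J=\exp\Big(-\int(J-\ell)^+\,d\mu\Big)\big(1-e^{-\mu(\ell\ge J)}\big),
\]
and let $\mathbf Q_J$ be the probability law proportional to $\int_0^\infty y^{-3/2}\,\Gamma_J\,\mathbf P_y\;\eta_J(dy)$.

Under $\mathbf Q_J$, the base point $\star$ is the leftmost point of a Poisson process with intensity $\mu|_{\{\ell\ge J\}}$, conditioned to be nonempty. The \emph{profile} is the sequence $(\mu(\ell=J+i))_{i\in\mathbb Z}$.
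\end{df}

The existence of $\eta_J$ and $\mathbf Q_J$ is proved in Section~\ref{sec:success}. For pointed measured trees we use the local Gromov--Hausdorff--Prokhorov topology. It is given by a complete separable metric, which is at most $e^{-r}$ for two spaces whose balls of radius $r$ agree \cite{ADH13}.

\begin{theo}\label{th:scaling}
\begin{enumerate}
\item[(i)] In probability, the spine of $T_n$ has length $(2+o(1))M$ and all nodes are within distance $o(M)$ of it. Hence $T_n$, with distances divided by $M$, converges to a segment of length $2$. Its height is $(2+o(1))n/\log n$, and it has $(1+o(1))n/\log n$ levels.
\item[(ii)] Point $T_n$ at $\star$, divide distances by $\sqrt M$, and give each variable mass $1/M$. Jointly with Theorem~\ref{th:profile}(iv), this space converges in distribution to a random real tree $\mathbf T$. The law of $(\mathbf T,(Y_i))$ is the limit, as $J\to\infty$, of the law of the pointed tree and its profile under $\mathbf Q_J$.
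\item[(iii)] The ball $B(r)$ around the base point of $\mathbf T$ satisfies $\mu(B(r))-\log r\to0$ in probability, as $r\to\infty$.
\end{enumerate}
\end{theo}

By (iii), the tree $\mathbf T$ is neither compact nor self-similar.

\section{An exact representation of random closed lambda-terms}\label{sec:exact}

\subsection{Generating functions}

Fix $k\ge1$. Let $\mathcal P_i$ be the class of unary-binary trees whose root is declared to be in level $i$, and in which a leaf in level $l$ has a label from $\{1,\dots,\min(l,k)\}$. The generating functions satisfy $P_i=P_k$ for $i\ge k$, and $P_i=iz+zP_i^2+zP_{i+1}$ for $i\le k$. These are also the equations for terms with De Bruijn indices at most $k$ \cite{BGGG18,GL19}, although the terms counted are different. Completing the square gives
\begin{equation}\label{eq:square}
\Big(\frac1{2z}-P_i\Big)^2=\frac1{4z^2}-i-P_{i+1}\qquad(0\le i\le k).
\end{equation}
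Put
\[
\rho=\rho_k=\frac1{1+2\sqrt k},\qquad \xi=\frac{(1-z)^2}{4z^2}-k.
\]
For $0<z\le\rho$ we have $\xi\ge0$, with equality at $z=\rho$. Solving \eqref{eq:square} from $i=k$ downwards yields
\begin{equation}\label{eq:P}
P_{k-j}(z)=\frac1{2z}-w_j(\xi)\qquad(0\le j\le k).
\end{equation}
We write $\tau_i=P_i(\rho)$. Then $\tau_k=\sqrt k$ and $1-2\rho\tau_{k-j}=2\rho a_j$.

For $2\le j\le k$, a \emph{$j$-segment} describes the passage of a branch through level $k-j$. It is a sequence of applications, each carrying a \emph{side term} from $\mathcal P_{k-j}$ on its left or on its right, followed by one abstraction. Its generating function is
\begin{equation}\label{eq:seg}
\frac z{1-2zP_{k-j}(z)}=\frac1{2w_j(\xi)}.
\end{equation}
A \emph{random $j$-segment} takes each value of size $s$ with probability $2a_j\rho^s$.

A \emph{$k$-coloured tree} is a unary-binary tree with arbitrary labels from $\{1,\dots,k\}$ on its leaves. These trees are counted by $P_k$. A \emph{context} is a $k$-coloured tree in which one leaf is replaced by a hole of size zero. Contexts have the generating function $1/(1-z-2zP_k)=\Delta(z)^{-1/2}$, where
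\[
\Delta(z)=(1-z)^2-4kz^2=(1-z/\rho)(1+\kappa z/\rho),\qquad\kappa=1-2\rho\in(0,1).
\]

A \emph{head} is a $k$-coloured tree with a marked leaf of label $k$ and a marked unary ancestor of this leaf. It consists of two contexts and the two marked nodes, so heads have the generating function $z^2/\Delta(z)$. Hence the number of heads of size $N\ge2$ is
\begin{equation}\label{eq:heads}
\rho^{2-N}\gamma_N,\qquad\text{where}\quad\gamma_N=\frac{1-(-\kappa)^{N-1}}{1+\kappa}\in[0,1].
\end{equation}

\subsection{The experiment}

Given $n\ge2$, perform the following steps.
\begin{enumerate}
\item Choose $k\in\{1,\dots,n\}$ with probability proportional to
\[
\Phi(k)=\rho_k^{2-n}\prod_{j=2}^k\frac1{2a_j}.
\]
\item Draw independent random $j$-segments for $j=k,k-1,\dots,2$, and concatenate them in this order. Let $S_j$ be their sizes, and put $N=n-\sum_jS_j$. If $N<2$, the experiment fails.
\item With probability $1-\gamma_N$ the experiment fails. Otherwise draw a uniform head of size $N$ and attach it after the last segment, so that its root is in level $k-1$.
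\item The experiment \emph{succeeds} if the following three conditions hold.
\begin{itemize}
\item No leaf in level $k-1$ has label $k$.
\item The marked unary node is in level $k-1$.
\item The marked leaf is the leftmost leaf with label $k$ in the whole tree.
\end{itemize}
In this case, erase the marks and return the tree.
\end{enumerate}

\begin{prop}\label{prop:exact}
Every closed term of size $n$ is returned with probability $1/\sum_{k=1}^n\Phi(k)$, and nothing else is returned. On success, $k$ is the largest label of the term and the marked leaf is $\star$.
\end{prop}

\begin{proof}
Consider one choice of $k$, of the segments and of the head, with total size $n$. By \eqref{eq:heads}, Step 3 produces a given head with probability $\rho^{N-2}$. The choice therefore has probability
\[
\frac{\Phi(k)}{\sum_l\Phi(l)}\cdot\prod_{j=2}^k2a_j\rho^{S_j}\cdot\rho^{N-2}=\frac1{\sum_l\Phi(l)}.
\]
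The first condition in Step 4 says that the tree is a closed term. Its largest label is then $k$, and the third condition identifies the marked leaf as $\star$.

Conversely, let a closed term have largest label $k$. Its leaf $\star$ lies in a level at least $k$. So its spine passes through the levels $0,\dots,k-2$, which determines the segments, and contains exactly one unary node in level $k-1$, which determines the marks of the head. The term thus arises from exactly one successful choice.
\end{proof}

Let $p_n$ be the probability of success. By Proposition~\ref{prop:exact}, it is the number of closed terms of size $n$ divided by $\sum_k\Phi(k)$. For example, there are $7558$ closed terms of size $10$, which gives $p_{10}\approx0.19$.

\subsection{The cost of the experiment}

\begin{lemma}\label{lem:cost}
One run of the experiment can be carried out with $O(n)$ operations.
\end{lemma}

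\begin{proof}
The numbers $a_j$ and $\Phi(k)$ for $j,k\le n$ are computed in $O(n)$ operations. Step 4 is one traversal of the tree.

For Step 2, a side term is grown from its root. A node in level $i$ becomes a leaf with a uniform admissible label, an application, or an abstraction, with the respective probabilities
\[
\frac{\min(i,k)\rho}{\tau_i},\qquad\rho\tau_i,\qquad\frac{\rho\tau_{i+1}}{\tau_i}.
\]
This produces $t\in\mathcal P_i$ with probability $\rho^{|t|}/\tau_i$. A $j$-segment is grown by repeating the following choice. With probability $2\rho a_j$, add the final abstraction. Otherwise add an application with a side term on a random side. Every node costs $O(1)$, and we stop with failure once $n$ nodes have been made.

For Step 3, let $b_m=\rho^m[z^m]\Delta(z)^{-1/2}$. Then $b_0=1$, $b_1=\rho$ and
\[
mb_m=(2m-1)\rho\,b_{m-1}+(m-1)\kappa\,b_{m-2}.
\]
We choose the sizes $m$ and $N-2-m$ of the two contexts with probability proportional to $b_mb_{N-2-m}$.

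It remains to draw a uniform context of size $m$, for which we use the cycle lemma (cf.\ \cite{De12}). Write a context in prefix notation, rotate the word so that the hole comes last, and delete the hole. This is a bijection onto the words of length $m$ in the letters ``application'', ``abstraction'', $1,\dots,k$ that have as many applications as labels. Choose the number $r$ of applications with probability proportional to $k^r/(r!^2(m-2r)!)$. Then draw the labels, shuffle the letters and invert the bijection. All this takes $O(n)$ operations.
\end{proof}

\section{The probability of success}\label{sec:success}

In this section we prove that $p_n$ has a positive limit. The same computation identifies the upper part of the term.

\subsection{The segments}

\begin{lemma}\label{lem:w}
The sequence $(a_j)$ is increasing, and $\sqrt j\le a_j\le\sqrt j+\frac12$. Uniformly for $j\ge1$ and bounded $\xi\ge0$,
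\[
w_j(\xi)-a_j=O(j^{-1/2}),\qquad\log\frac{w_j(\xi)}{a_j}=\frac\xi{2j}+O(j^{-3/2}),\qquad0\le w_{j-1}(\xi+1)-w_j(\xi)=O(2^{-j}).
\]
\end{lemma}

\begin{proof}
The claims on $a_j$ follow by induction. For $\delta_j=w_j(\xi)-a_j$ we have $w_j(\xi)^2-a_j^2=\xi+\delta_{j-1}$. Hence $0\le\delta_j\le(\xi+\delta_{j-1})/(2\sqrt j)$, which gives the first estimate. The second follows from $w_j(\xi)^2/a_j^2=1+(\xi+\delta_{j-1})/a_j^2$.

Let $\delta_j'=w_{j-1}(\xi+1)-w_j(\xi)$. The difference $w_{j-1}(\xi+1)^2-w_j(\xi)^2$ equals $\sqrt{\xi+1}-\sqrt\xi$ for $j=1$, and $\delta'_{j-1}$ for $j\ge2$. So $0\le\delta_j'\le\delta_{j-1}'/2$ for $j\ge2$.
\end{proof}

\begin{lemma}\label{lem:k}
In Step 1 we have $|k-M|\le3M^{2/3}$ with probability tending to one.
\end{lemma}

\begin{proof}
The quantity
\[
r(k)=\log\frac{\Phi(k+1)}{\Phi(k)}=(n-2)\log\frac{1+2\sqrt{k+1}}{1+2\sqrt k}-\log(2a_{k+1})
\]
decreases in $k$. For $M/2\le k\le2M$ it equals $\frac n{2k}-\frac12\log(4k)+O(M^{-1/2}\log M)$. For large $n$ it follows that $r(k)\ge M^{-1/3}$ when $k\le M-M^{2/3}$, and $r(k)\le-M^{-1/3}$ when $k\ge M+M^{2/3}$. The values of $k$ outside the stated range thus have total probability at most $n\exp(-M^{1/3})$.
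\end{proof}

From now on we condition on $k$, and let $k=k(n)$ be an arbitrary sequence in this range. All limits are then uniform over the range. We have $k\sim M$ and
\begin{equation}\label{eq:nk}
\frac n{2k}=\frac12\log(4k)+o(1).
\end{equation}
In the analysis all segments are drawn completely, even if their total size exceeds $n$. We call random variables $X_{n,J}$ \emph{negligible} if
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\PP(|X_{n,J}|>\eps)=0\qquad\text{for every }\eps>0.
\]

For $J\ge1$ put
\[
N_J=n-\sum_{j>J}S_j,\qquad y_J=\frac{N_J}{2k}.
\]
Let $A_J$ be the event that, in the segments $j>J$, no side term on the left contains the label $k$.

\begin{lemma}\label{lem:trunk}
\begin{enumerate}
\item[(a)] The variables $y_J-\frac12\log(4J)$, $\ 1-\mathbf 1_{A_J}$ and $\max_{j>J}S_j/k$ are negligible.
\item[(b)] For fixed $J$, the variable $y_J$ converges in distribution to a law without atoms. The measures $\PP(y_J\in\cdot\,,A_J)$ converge weakly to a measure $\eta_J$ satisfying \eqref{eq:eta}.
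\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\theta\ge0$ and take $z=\rho e^{-\theta/(2k)}$. Then $\xi=\theta+O(k^{-1/2})$. By \eqref{eq:seg} and Lemma~\ref{lem:w}, uniformly for $2\le j\le k$,
\begin{equation}\label{eq:LS}
\EE e^{-\theta S_j/(2k)}=\frac{a_j}{w_j(\xi)}=\exp\Big(-\frac\theta{2j}+O(j^{-3/2})\Big).
\end{equation}
Side terms without the label $k$ are counted by \eqref{eq:P} with $k-1$ in place of $k$, that is, by $\frac1{2z}-w_{j-1}(\xi+1)$. Therefore
\[
\EE\big[e^{\theta y_J};A_J\big]=e^{\theta n/(2k)}\prod_{j=J+1}^k\frac{2a_j}{w_j(\xi)+w_{j-1}(\xi+1)}.
\]
By Lemma~\ref{lem:w}, these factors have the same form as the right side of \eqref{eq:LS}. Using \eqref{eq:nk} and dominated convergence for the error terms, we see that the last display converges to the right side of \eqref{eq:eta}. In the same way $\EE e^{\theta y_J}$ converges, to a limit of the form $(4J)^{\theta/2}\exp(O(J^{-1/2}))$.

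Taking $\theta=1,2$ gives
\[
\limsup_n\EE\big(e^{y_J-\frac12\log(4J)}-1\big)^2=O(J^{-1/2}).
\]
Taking $\theta=0$ gives $\PP(A_J)=1-O(2^{-J})$. Finally, \eqref{eq:LS} with $\theta=1,2$ gives $\EE(1-e^{-S_j/(2k)})^2=O(j^{-3/2})$. Markov's inequality and a union bound complete the proof of (a).

For fixed $j$, the variable $S_j/(2k)$ converges in distribution to a variable $\sigma_j$ with Laplace transform $a_j/w_j(\theta)$. Together with (a), this shows that each $y_J$ is tight. The variables $e^{\theta y_J}$ are bounded in $L^2$, so every subsequential limit has the transform just computed. This proves both convergences in (b).

The transform $a_j/w_j(\theta)$ extends to $\operatorname{Re}\theta\ge0$ and tends to zero along the imaginary axis. So $\sigma_j$ has no atoms. As $S_{J+1}$ is independent of $y_{J+1}$, the limit of $y_J=y_{J+1}-S_{J+1}/(2k)$ has no atoms either.
\end{proof}

\subsection{Coloured trees of size proportional to $k$}

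We use Aldous's theorem \cite{Al93} in the following form. The contour function of a uniform binary tree with $B$ nodes, with time scaled to $[0,1]$ and heights divided by $\sqrt B$, converges in distribution to $2\mathbf e$ for the uniform norm.

\begin{lemma}\label{lem:crt}
Let $k\to\infty$ and $N/(2k)\to y>0$. The number $g_N$ of $k$-coloured trees of size $N$ satisfies
\[
\rho^{N-2}g_N\longrightarrow\pi^{-1/2}y^{-3/2}.
\]
Take such a tree uniformly at random, and let $\Lambda$ be its number of leaves. Let $h_k$ be its contour function on $[0,1]$, divided by $\sqrt k$, and let $\ell_k(t)$ be the level of leaf number $\lceil t\Lambda\rceil$. Then $\Lambda/k\to y$ in probability, and the leaves are asymptotically equidistributed along the contour. Moreover, $(h_k,\ell_k)$ converges in distribution to $(h,\ell)$ under $\mathbf P_y$, with uniform convergence in the first coordinate and convergence in measure in the second.
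\end{lemma}

\begin{proof}
The branching process in the proof of Lemma~\ref{lem:cost}, started in level $k$, has $0,1,2$ children with probabilities $\frac{1-\rho}2,\rho,\frac{1-\rho}2$. Let $W$ be the random walk with steps $-1,0,1$ of these probabilities. By the cycle lemma,
\[
\rho^Ng_N=\frac{\sqrt k}N\,\PP(W_N=-1),
\]
and the number of unary nodes is distributed as the number $U$ of zero steps given $W_N=-1$.

Without the conditioning, $U$ is binomial with mean $N\rho\sim y\sqrt k$. It is exponentially concentrated, and each parity has probability $\frac12+o(1)$. For $U=O(\sqrt k)$, the conditional probability of $W_N=-1$ is asymptotic to $\sqrt{2/(\pi N)}$ if $N-U$ is odd, and is zero otherwise. Hence $\PP(W_N=-1)\sim(2\pi N)^{-1/2}$, which gives the first claim. It also follows that $U\sim N\rho$ in probability under the conditioning, so $\Lambda/k\to y$.

Given $U$, the tree arises from a uniform binary tree with $N-U$ nodes by inserting chains of unary nodes before its nodes. The vector of chain lengths is an independent uniform weak composition of $U$. Since $U/(N-U)\sim1/(2\sqrt k)$, disjoint sets of $(s_i+o(1))\sqrt k$ nodes receive asymptotically independent Poisson numbers of unary nodes, with means $s_i/2$. A given set of $O(\sqrt k)$ nodes receives more than $k^{1/4}$ unary nodes with superpolynomially small probability. By a union bound over the branches, the insertion changes all heights by $o(\sqrt k)$. It changes contour times by $O(U)=o(k)$. So Aldous's theorem gives $h_k\to h$.

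In any initial part of the prefix order, the numbers of leaves and of binary nodes differ by at most the height plus one. This gives the equidistribution of the leaves.

Now apply the Poisson limit to the paths of the subtree spanned by finitely many leaves. It shows that $(h_k,\ell_k(t_1),\dots,\ell_k(t_r))$ converges for fixed $t_1,\dots,t_r$. In particular,
\[
\int_0^1\PP\big(\ell_k(t)\ne\ell_k(\lceil mt\rceil/m)\big)\,dt
\]
converges to the same expression for $\ell$. That expression tends to zero as $m\to\infty$, because $h$ is continuous. Approximating $\ell_k$ by these step functions proves the last claim.
\end{proof}

\subsection{The upper part of the term}

On success, let $\Theta_J$ be the subterm that follows segment $J+1$. It consists of the segments $J,\dots,2$ and the head. Its root is in level $k-J$, and it has size $N_J$. We point it at $\star$, divide distances by $\sqrt k$, and give each variable mass $1/k$. Its profile is the sequence of its masses in the levels $k+i$, $i\in\mathbb Z$.

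\begin{prop}\label{prop:main}
The probability of success tends to a constant $p>0$. For each $J\ge1$, conditionally on success, the pointed measured tree $\Theta_J$ and its profile converge in distribution to their counterparts under $\mathbf Q_J$. The topologies are the compact Gromov--Hausdorff--Prokhorov topology and that of $\ell^1(\mathbb Z)$. Moreover, the mass of $\Theta_J$ is $y_J+o(1)$ in probability.
\end{prop}

\begin{proof}
Fix the segments $j>J$. Success requires $A_J$. If $A_J$ holds, the possible values of $\Theta_J$ are the trees $t\in\mathcal P_{k-J}$ of size $N_J$ that contain the label $k$. As in Proposition~\ref{prop:exact}, each of them occurs with probability $\rho^{N_J-2}\prod_{j=2}^J2a_j$. So for bounded continuous $F$,
\begin{equation}\label{eq:phi}
\EE\big[F(\Theta_J)\mathbf 1_{\rm success}\mid\text{segments }j>J\big]=\mathbf 1_{A_J}\phi_n(N_J),\qquad
\phi_n(N)=\rho^{N-2}\prod_{j=2}^J2a_j\sum_{|t|=N}F(t).
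\end{equation}
This is a conditional expectation, so $|\phi_n(N_J)|\le\sup|F|$. Also $\phi_n(N)=0$ for $N\le0$.

Let $N/(2k)\to y>0$. Take a uniform $k$-coloured tree of size $N$, and let $\ell(v)$ denote levels relative to its root. Given its shape, it belongs to $\mathcal P_{k-J}$ and contains the label $k$ with probability
\[
\prod_{\text{leaves }v}\Big(1-\frac{(J-\ell(v))^+}k\Big)\cdot\Big(1-\big(1-\tfrac1k\big)^{\#\{\text{leaves }v:\ \ell(v)\ge J\}}\Big).
\]
This weight lies in $[0,1]$. By Lemma~\ref{lem:crt} it converges to $\Gamma_J$, jointly with $(h_k,\ell_k)$.

The leaves with $\ell(v)\ge J$ have label $k$ independently with probability $1/k$. Their positions therefore converge to the Poisson process of Definition~\ref{df:Q}. Uniform convergence of contour functions and equidistribution of the leaves give convergence of the pointed measured trees. Convergence of $\ell_k$ in measure gives convergence of the profiles in $\ell^1$. Writing $\mathbf E_y$ for expectation under $\mathbf P_y$, with the base point added, we obtain
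\[
\phi_n(N)\longrightarrow\phi(y):=\pi^{-1/2}\prod_{j=2}^J2a_j\cdot y^{-3/2}\,\mathbf E_y[\Gamma_JF].
\]
This holds along all sequences with $N/(2k)\to y$. Hence $\phi$ is continuous on $(0,\infty)$ and the convergence is locally uniform there. Since the limit law of $y_J$ has no atom at zero, Lemma~\ref{lem:trunk}(b) gives
\[
\EE\big[F(\Theta_J)\mathbf 1_{\rm success}\big]\longrightarrow\int_0^\infty\phi(y)\,\eta_J(dy).
\]

For $F=1$ the left side does not depend on $J$. So the integral is a finite constant $p$, the same for all $J$. For large $J$ we have $\eta_J((0,\infty))>0$ by Lemma~\ref{lem:trunk}(a), and $\phi>0$ on $(0,\infty)$. Thus $p>0$. It follows that every $\mathbf Q_J$ is well defined, and division by $p$ proves the convergence. The claim about the mass follows from $\Lambda/k\to y$ in Lemma~\ref{lem:crt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Repeat the experiment until it succeeds. The output is uniform by Proposition~\ref{prop:exact}. We have $p_n>0$ for all $n\ge2$, and $p_n\to p>0$ by Lemma~\ref{lem:k} and Proposition~\ref{prop:main}. So the expected number of runs is bounded, and each run costs $O(n)$ by Lemma~\ref{lem:cost}.
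\end{proof}

\section{Unary profile of unrestricted lambda-terms}\label{sec:profile}

The term $T_n$ is the outcome of the experiment conditioned on success. As $p>0$, this conditioning preserves convergence in probability to constants, tightness and negligibility. We may therefore prove such statements for independent segments. In particular, $K_n/M\to1$ by Lemma~\ref{lem:k}.

\subsection{The lower levels}

For $2\le j\le j'\le k$, let $V_{j,j'}$ be the number of variables of segment $j'$ that lie in level $k-j$. On success, $V_{k-j}=\sum_{j'\ge j}V_{j,j'}$.

Mark the variables in level $k-j$ by $u$. This replaces $i=k-j$ by $iu$ in \eqref{eq:square}. At $z=\rho$, the radical $a_j$ becomes $(a_j^2+(k-j)(1-u))^{1/2}$, and so \eqref{eq:seg} gives
\begin{equation}\label{eq:NB}
\EE u^{V_{j,j}}=\Big(1+\frac{(k-j)(1-u)}{a_j^2}\Big)^{-1/2}.
\end{equation}
The variables $V_{j,j}$ are independent, with
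\[
\EE V_{j,j}=\frac{k-j}{2a_j^2}=\frac{k-j}{2j}+O(kj^{-3/2}),\qquad\operatorname{Var}V_{j,j}=O(k^2j^{-2}).
\]
Differentiating the subsequent radicals at $u=1$, we find
\begin{equation}\label{eq:cross}
\sum_{j'>j}\EE V_{j,j'}=\sum_{j'>j}\frac1{a_{j'}}\cdot\frac{k-j}{2a_j}\prod_{s=j+1}^{j'}\frac1{2a_s}=O(kj^{-3/2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:profile}(i)]
Apply Kolmogorov's maximal inequality to the centred variables $V_{j,j}$, and Markov's inequality to the remaining contributions, using \eqref{eq:cross}. For $J\ge2$ this gives, uniformly in $n$ and $J$,
\begin{equation}\label{eq:max}
\max_{J\le j\le k}\Bigg|\sum_{l=j}^k\Big(V_{k-l}-\frac{k-l}{2l}\Big)\Bigg|=O(kJ^{-1/2})\quad\text{in probability.}
\end{equation}
Moreover,
\[
\sum_{l=j}^k\frac{k-l}{2l}=\frac k2\Big(\log\frac kj-1+\frac jk\Big)+O(k/j).
\]
Lemma~\ref{lem:k} allows us to replace $k$ by $M$, with an error $o(M)$. This proves the first claim.

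The choice $j=\lceil\log n\rceil$ shows that there are at least $(1-o(1))n/2$ variables, and there are never more than $(n+1)/2$. The choice $j=\lceil n^u\rceil$ now gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:profile}(ii) and (iii)]
In case (ii) put $j_s=k-i_s$. In both cases $j_s\to\infty$.

We first show that the segments $j_1,\dots,j_r$ are asymptotically unaffected by the conditioning. Define $N'$ and $A'$ like $N_1$ and $A_1$, but ignoring these $r$ segments. By \eqref{eq:LS} we have $(N'-N_1)/k\to0$ in probability. By Lemma~\ref{lem:trunk}(a) we have $\PP(A'\setminus A_1)\to0$.

Use \eqref{eq:phi} with $J=1$ and $F=1$, and extend $\phi$ by zero to $(-\infty,0]$. The conditional probability of success, given all segments, is $\mathbf 1_{A_1}\phi_n(N_1)$. The convergence to $\phi$ is locally uniform away from zero, and the limit law of $y_1$ has no atom at zero. So this conditional probability differs by $o(1)$ in $L^1$ from $\mathbf 1_{A'}\phi(N'/(2k))$. The latter is independent of the $r$ segments. Their joint law given success is therefore within $o(1)$, in total variation, of their original product law.

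In case (ii), \eqref{eq:cross} is $O(k^{-1/2})$, so $V_{i_s}=V_{j_s,j_s}$ with probability tending to one. Also $(k-j_s)/a_{j_s}^2\to t_s/(1-t_s)$. Hence \eqref{eq:NB} tends to $\sqrt{(1-t_s)/(1-t_su)}$.

In case (iii), \eqref{eq:cross} is $o(k/j_s)$. With $u=e^{-\theta j_s/k}$, the function \eqref{eq:NB} tends to $(1+\theta)^{-1/2}$, which is the Laplace transform of the stated density.
\end{proof}

\subsection{The upper levels}

Let $R_J$ be the number of variables of the segments $j>J$ that lie in levels at least $k-J$.

\begin{lemma}\label{lem:R}
The variables $R_J/k$ are negligible.
\end{lemma}

\begin{proof}
Give every variable in a level at least $k-J$ the additional weight $e^{-1/k}$, and let $\tilde a_j$ be the resulting radicals at $z=\rho$. In each of these levels, the right side of \eqref{eq:square} gains a term of at most $k(1-e^{-1/k})\le1$. Hence $a_J\le\tilde a_J\le w_J(1)$, and so $\tilde a_J-a_J=O(J^{-1/2})$.

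For $j>J$ we have $\tilde a_j^2-a_j^2=\tilde a_{j-1}-a_{j-1}$, whence $0\le\tilde a_j-a_j\le(\tilde a_{j-1}-a_{j-1})/(2\sqrt j)$. Consequently
\[
\EE e^{-R_J/k}=\prod_{j=J+1}^k\frac{a_j}{\tilde a_j}=1-O(J^{-3/2}).\qedhere
\]
\end{proof}

We use the following standard fact, here and in the next section. Let $Z_n$ and $Z_{n,J}$ take values in a complete separable metric space. Suppose that $Z_{n,J}$ converges in distribution to $Z^{(J)}$ for each $J$, and that $d(Z_n,Z_{n,J})$ is negligible. Then the laws of the $Z^{(J)}$ form a Cauchy sequence for the Prokhorov metric, and $Z_n$ converges in distribution to their limit.

\begin{proof}[Proof of Theorem~\ref{th:profile}(iv)]
In the stated norm, the distance between $(V_{k+i}/k)_{i\in\mathbb Z}$ and the profile of $\Theta_J$ is at most
\[
2R_J/k+\max_{j>J}V_{k-j}/k.
\]
The first term is negligible by Lemma~\ref{lem:R}. The second is negligible by \eqref{eq:max}, on taking differences of consecutive sums. Proposition~\ref{prop:main} and the fact above give convergence to a limit $(Y_i)$, which is also the limit of the profiles under $\mathbf Q_J$.

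The sum $\sum_{i\ge-J}V_{k+i}/k$ is the mass of $\Theta_J$ plus $R_J/k$. By Proposition~\ref{prop:main} and Lemmas~\ref{lem:trunk}(a) and~\ref{lem:R}, it differs from $\frac12\log(4J)$ by a negligible amount. This sum and the maximum are continuous functionals for our norm. The remaining claims follow.
\end{proof}

\section{Scaling limits of unrestricted lambda-terms}\label{sec:scaling}

Let $G_j$ be the number of spine nodes in segment $j$. These variables are independent and geometric with parameter $2\rho a_j$, so
\begin{equation}\label{eq:G}
\EE G_j=\frac{\sqrt k+1/2}{a_j},\qquad\operatorname{Var}G_j=O(k/j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:scaling}(i)]
By \eqref{eq:G} and Lemma~\ref{lem:w}, the sum $\sum_{j=2}^kG_j$ has mean $(2+o(1))k$ and variance $O(k\log k)$. For each fixed $J$, the subterm $\Theta_J$ has height $O(\sqrt k)$ in probability, by Proposition~\ref{prop:main}. Taking $J=1$ gives the length of the spine.

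Every node outside $\Theta_J$ is within distance $\max_{j>J}S_j$ of the spine. This bound, divided by $k$, is negligible by Lemma~\ref{lem:trunk}(a). So all nodes are within distance $o(k)$ of the spine. The spine contains $k-1$ abstractions outside $\Theta_1$, and the claims about the height and the number of levels follow.
\end{proof}

Let $D_J$ be the distance from $\star$ to the root of $\Theta_J$, divided by $\sqrt k$. Then $D_J=D_1+k^{-1/2}\sum_{j=2}^JG_j$, and $D_1$ is tight. Since $\sum_{j\le J}1/a_j\sim2\sqrt J$, formula \eqref{eq:G} and Chebyshev's inequality show that
\begin{equation}\label{eq:D}
\frac{D_J}{2\sqrt J}-1\quad\text{is negligible.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:scaling}(ii)]
For $r<D_J$, the ball of radius $r$ around $\star$ in the rescaled tree $T_n$ is contained in $\Theta_J$. By \eqref{eq:D}, the local Gromov--Hausdorff--Prokhorov distance between $T_n$ and $\Theta_J$ is therefore negligible. The distance between their profiles was shown to be negligible in Section~\ref{sec:profile}. Apply Proposition~\ref{prop:main} and the fact stated there to the pair consisting of the tree and its profile. As $k\sim M$, we may rescale by $M$ instead of $k$. The limit is a real tree, since real trees form a closed set in this topology.
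\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:scaling}(iii)]
The mass of $\Theta_J$ differs from $\frac12\log(4J)=\log(2\sqrt J)$ by a negligible amount, and $\Theta_J$ contains every ball of radius less than $D_J$. We claim that the mass of $\Theta_J$ outside the ball of radius $D_J+J^{1/4}$ is negligible. To see this, fix $J_0$ and divide the variables of $\Theta_J$ into three groups.

The first group consists of the variables of $\Theta_{J_0}$. The rescaled diameter of $\Theta_{J_0}$ is tight, so they all lie in the ball with probability tending to one as $J\to\infty$.

The second group consists of the variables counted by $V_{j,j}$ with $J_0<j\le J$. Such a variable is joined to the spine by a path of applications. The expected number of them at distance $d\ge1$ from the spine is proportional to $(2\rho\tau_{k-j})^{d-1}=(1-2\rho a_j)^{d-1}$. So the expected sum of their distances to the spine is
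\[
\frac{\EE V_{j,j}}{2\rho a_j}=O(k^{3/2}j^{-3/2}).
\]
Summing over $j$, we see that those farther than $J^{1/4}\sqrt k$ from the spine have expected mass $O(J^{-1/4})$. All others lie in the ball.

The third group contains the remaining variables. There are at most $R_{J_0}+\sum_{j'>j>J_0}V_{j,j'}$ of them. By Lemma~\ref{lem:R} and \eqref{eq:cross}, their mass is negligible as $J_0\to\infty$, uniformly in $J$. This proves the claim.

Now fix $\eps>0$ and choose $J$ with $2\sqrt J\sim(1\pm\eps)r$. By \eqref{eq:D} and the claim, the ball of radius $r$ in the rescaled tree $T_n$ has mass between
\[
\log r+\log(1-\eps)-\eps\qquad\text{and}\qquad\log r+\log(1+\eps)+\eps,
\]
with probability tending to one as first $n\to\infty$ and then $r\to\infty$. These bounds pass to the limit $\mathbf T$ on comparing balls of radii $r-1$, $r$ and $r+1$. Since $\eps$ is arbitrary, the proof is complete.
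\end{proof}

\end{document}
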